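\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\G}{\mathfrak{G}}
\newcommand{\Las}{\mathfrak{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Pipe}{\mathrm{Pipe}}
\newcommand{\BPipe}{\mathrm{BPipe}}
\newcommand{\BRC}{\mathcal{BRC}}
\newcommand{\clp}{\mathtt{clip}}
\newcommand{\cl}{\mathtt{cl}}
\newcommand{\trm}{\mathtt{trim}}
\newcommand{\wt}{\mathtt{wt}}
\newcommand{\lis}{\mathrm{lis}}
\newcommand{\word}{\mathrm{word}}
\newcommand{\tr}{\mathbf{t}}

\title{The Schubert bialgebra in $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

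\begin{abstract}
Samuel derived Littlewood--Richardson rules for the dual Schubert and dual key bases from a ring of RC graphs, and conjectured a three-part extension of this ring to nonreduced pipe dreams. We settle the conjecture. Two of its parts are true, and they extend his main theorem to the dual Grothendieck basis. The remaining part, associativity, is false, and no other weight-preserving transition algorithm on Hecke words can repair it. The dual key rule nevertheless has a $K$-theoretic analogue: we prove, with an explicit rule in terms of increasing tableaux, that a Lascoux polynomial is a nonnegative sum of products of Lascoux polynomials in two consecutive blocks of variables.
\end{abstract}

\maketitle

\section{Introduction}

Choose a basis $\{B_a\}$ of each ring $\mathcal A_n=\mathbb Z[x_1,\ldots,x_n]$. The \emph{branching problem} asks for the coefficients in
\begin{equation}\label{eq:branch}
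B_c(x_1,\ldots,x_{p+q})=\sum_{a,b}t_{a,b}^c\,B_a(x_1,\ldots,x_p)\,B_b(x_{p+1},\ldots,x_{p+q}).
\end{equation}
This splitting of variables is the coproduct of Samuel's Schubert bialgebra $\mathcal A=\bigoplus_n\mathcal A_n$ \cite{Sam}. In the graded dual $(\mathcal D,\sqcup)$, equation \eqref{eq:branch} reads $B_a^*\sqcup B_b^*=\sum_ct_{a,b}^cB_c^*$. Samuel gave positive rules for these coefficients in several homogeneous bases by lifting $\sqcup$ to a ring $\BRC$ of bounded RC graphs. We determine what happens when Schubert and key polynomials are replaced by Grothendieck and Lascoux polynomials.

\subsection*{Pipe dreams and Samuel's conjecture}

A \emph{pipe dream} is a finite set $R$ of pairs of positive integers, called crossings. The crossing $(i,j)$ lies in row $i$ and carries the letter $i+j-1$. Reading the rows from top to bottom, each from right to left, gives a word, whose Demazure ($0$-Hecke) product we denote by $w_R$. The pipe dream is \emph{reduced}, or an \emph{RC graph}, if $|R|=\ell(w_R)$. We write $\wt(R)$ for the sequence of row sizes and $R_{\le p}$ for the first $p$ rows. The Grothendieck polynomial is \cite{FK}
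\[
\G_w=\sum_{w_R=w}x^{\wt(R)}.
\]
Let $\Pipe_n$ be the set of pipe dreams $R$ such that $w_R$ has no descent after $n$. These have no crossings below row $n$, and the \emph{height} $n$ is part of their data. Let $\Pipe_n(w)$ be the subset with $w_R=w$, and let $\BPipe=\bigoplus_n\mathbb Z\,\Pipe_n$. The $\G_w$ with no descent after $n$ form a basis of $\mathcal A_n$, whose dual basis we denote by $\{G_w^n\}$.

For $R\in\Pipe_{p+q}$, deleting the first $p$ rows and moving the others up gives $\trm^pR\in\Pipe_q$. The top part of $R$ is defined using the bijection $\Phi$ of Huang, Shimozono and Yu \cite{HSY} from marked bumpless pipe dreams to pipe dreams:
\[
\clp^pR=\Phi\bigl(\tr_p\,\Phi^{-1}(R)\bigr)\in\Pipe_p,
\]
where $\tr_p$ is truncation to the first $p$ rows (\S\ref{sec:mbpd}). For $U\in\Pipe_p$ and $V\in\Pipe_q$ put
\begin{equation}\label{eq:product}
U\sqcup V=\sum_{\substack{R\in\Pipe_{p+q}\\ \clp^pR=U,\ \trm^pR=V}}R .
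\end{equation}
Define linear maps $\alpha:\BPipe\to\mathcal D$ and $\mathbf f:\BPipe\to\BRC$ as follows. For $R\in\Pipe_n$, set $\alpha(R)=G^n_{w_R}$, and set $\mathbf f(R)=R$ if $R$ is reduced and $\mathbf f(R)=0$ otherwise. Conjecture~1.2 of \cite{Sam} asserts:
\begin{enumerate}
\item[(C1)] the product \eqref{eq:product} is associative;
\item[(C2)] $\mathbf f$ is surjective and multiplicative;
\item[(C3)] $\alpha$ is surjective and multiplicative.
\end{enumerate}
We have set the usual parameter $\beta$ equal to $1$. For general $\beta$ one rescales the variables and inserts the factor $\beta^{|R|-\ell(w_R)}$ in $\alpha(R)$.

\subsection*{Littlewood--Richardson rules in $K$-theory}

Our first result extends the main theorem of \cite{Sam} to Grothendieck polynomials.

\begin{theorem}[LR rule for dual Grothendieck polynomials]\label{thm:LR}
Write $G_u^p\sqcup G_v^q=\sum_wd_{u,v}^w(p,q)\,G_w^{p+q}$. For every $U\in\Pipe_p(u)$ and $V\in\Pipe_q(v)$, reduced or not,
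\[
d_{u,v}^w(p,q)=\#\{R\in\Pipe_{p+q}(w):\ \clp^pR=U,\ \trm^pR=V\}.
\]
On reduced pipe dreams, $\clp^p$ agrees with the map that defines the product of $\BRC$. Consequently \textup{(C2)} and \textup{(C3)} hold.
\end{theorem}

The case in which $U,V$ are reduced and $\ell(w)=\ell(u)+\ell(v)$ is \cite[Theorem~1.1]{Sam}. The remaining part of the conjecture fails, for a reason that does not depend on the details of $\Phi$.

\begin{theorem}[Obstruction to associativity]\label{thm:nogo}
Statement \textup{(C1)} is false. More generally, let $\cl^p:\Pipe_n\to\Pipe_p$, for $0\le p\le n$, be any maps such that $\cl^pR$ has the same weight as $R_{\le p}$ and depends only on $R_{\le p}$ and $n$. Define a product by \eqref{eq:product} with $\cl^p$ in place of $\clp^p$. If $\alpha$ is multiplicative for this product, then the product is not associative.
\end{theorem}

The product of $\BRC$ is obtained by running Little's algorithm \cite{Lit} on $R_{\le p}$. Any weight-preserving substitute for that algorithm on Hecke words gives maps of the kind considered in Theorem~\ref{thm:nogo}. So this construction cannot produce an associative ring on which $\alpha$ is multiplicative.

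Samuel's rule for key polynomials comes from a quotient of $\BRC$, so its $K$-theoretic analogue calls for another method. Let $\pi_if=\partial_i\bigl(x_i(1+x_{i+1})f\bigr)$, where $\partial_i$ is the divided difference operator. The \emph{Lascoux polynomials} are defined by $\Las_a=x^a$ if $a$ is weakly decreasing, and $\Las_{s_ia}=\pi_i\Las_a$ if $a_i\ge a_{i+1}$. Those indexed by weak compositions of length $n$ form a basis of $\mathcal A_n$, and their lowest-degree parts are the key polynomials.

\begin{theorem}[LR rule for dual Lascoux polynomials]\label{thm:lascoux}
Let $a,b,c$ be weak compositions of lengths $p,q,p+q$. Let $\lambda$ be the decreasing rearrangement of $c$, let $w_\lambda$ be the permutation with Lehmer code $\lambda$, and choose a permutation $\phi$ of $1,\ldots,p+q$ with $c_i=\lambda_{\phi_i}$. The coefficient of $\Las_c^*$ in $\Las_a^*\sqcup\Las_b^*$ is the number of pairs $(P,Q)$ of increasing tableaux such that $\word(P)\,\word(Q)$ has Demazure product $w_\lambda$ and
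\[
\kappa\bigl(Q,(\phi_{p+1},\ldots,\phi_{p+q})\bigr)=b,\qquad \kappa(P,\phi^Q)=a .
\]
In particular, it is nonnegative.
\end{theorem}

The composition $\kappa(P,\phi)$ and the sequence $\phi^Q$ are computed by short greedy procedures (Definitions~\ref{def:kappa} and~\ref{def:residual}).

\subsection*{Relation to earlier work}

The nonnegativity of $d_{u,v}^w(p,q)$ is not new. It follows from the work of Lenart, Robinson and Sottile \cite{LRS} and Brion's positivity theorem \cite{Bri}. The content of Theorem~\ref{thm:LR} is the conjectured count. In proving it we show that $\Phi$ restricts to the Gao--Huang bijection \cite{GH}, a statement announced without proof in \cite{HSY}. Morse, Pan, Poh and Schilling \cite{MPPS} found an obstruction to local crystal operators on decreasing factorizations in the $0$-Hecke monoid. Their work suggested where to look for the obstruction in Theorem~\ref{thm:nogo}, although we do not use it.

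The lowest-degree coefficients in Theorem~\ref{thm:lascoux} are those of the dual key rule in \cite[\S5]{Sam}. For weakly increasing $c$ they are Buch's coproduct coefficients for symmetric Grothendieck polynomials \cite{Buc}. We know of no earlier proof of nonnegativity in general. The closest work is the Grothendieck-to-Lascoux expansion of Shimozono and Yu \cite{SY}, which allows monotone flags. The new ingredient here is a notion of boundedness for arbitrary flags that survives the removal of the bottom rows.

\subsection*{Further directions}

We do not decide whether an associative product with $\alpha$ multiplicative can be obtained from maps $\cl^p$ that also depend on the rows below row $p$. Nor do we treat the $K$-theoretic analogues of the forest and slide bases.

\subsection*{Outline of the paper}

Sections~\ref{sec:product}, \ref{sec:nogo} and~\ref{sec:lascoux} prove Theorems~\ref{thm:LR}, \ref{thm:nogo} and~\ref{thm:lascoux}, respectively. Section~\ref{sec:lascoux} is independent of the other two.

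\section{The product of bounded pipe dreams}\label{sec:product}

\subsection{Marked bumpless pipe dreams}\label{sec:mbpd}

Fix a large $N$. A \emph{marked bumpless pipe dream} (MBPD) \cite{Wei,HSY} is a tiling of the $N\times N$ grid by blank, horizontal, vertical and crossing tiles, $r$-elbows (joining east to south), and $j$-elbows (joining north to west). Each $j$-elbow may be marked. One pipe enters each row from the east, one leaves each column to the south, and none meets the other two borders. Blank tiles and marked elbows are \emph{heavy}, and the weight of an MBPD counts the heavy tiles in each row.

Give the label $i$ to the pipe entering row $i$. At a crossing tile, the larger label continues west and the smaller continues south. This is the usual convention that repeated crossings are ignored. The permutation $w(D)$ of an MBPD $D$ sends $i$ to the column in which pipe $i$ leaves the grid.

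Call a row \emph{standard} if it consists of vertical tiles, followed by one $r$-elbow, followed by horizontal and crossing tiles. In a standard row the new pipe leaves through the first free column and all other pipes go straight south. Let $\tr_pD$ be the unique MBPD that agrees with $D$ in the first $p$ rows and is standard below them. Then $w(\tr_pD)$ has no descent after $p$, and its value at $i\le p$ is the column in which pipe $i$ leaves row $p$ of $D$.

\begin{lemma}\label{lem:trunc}
\leavevmode
\begin{enumerate}
\item[(a)] If $w(D)$ has no descent after $p$, then $\tr_pD=D$.
\item[(b)] If $w(\tr_pD)=w(\tr_pD')$, then replacing the first $p$ rows of $D$ by those of $D'$ gives an MBPD with permutation $w(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $k>p$, and assume by descending induction that the rows below row $k$ are standard. Pipe $k$ has the largest label in row $k$, so it runs west to an $r$-elbow, which lies in column $c=w(D)(k)$. The columns with no pipe leaving row $k$ are the $w(D)(i)$ with $i>k$, and all of them exceed $c$. Thus each tile of row $k$ to the left of column $c$ meets its south edge. The tile in column $c-1$ does not meet its east edge, so it is vertical. Continuing leftward, we find that row $k$ is standard.

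(b) The same labels leave row $p$ in the same columns in $D$ and $D'$, and these labels determine all labels in the rows below.
\end{proof}

We recall what we need from \cite{HSY}. Its main theorem is that $\Phi$ is a bijection preserving weights and permutations, under which reduced pipe dreams correspond to reduced unmarked diagrams. It is built from moves $f_r$ and $f_r^*$, each of which changes only rows $r$ and $r+1$. A move is always applied to the lowest heavy tile, taking the rightmost one in case of a tie. If this tile is in row $r$, then either $f_r$ moves it to row $r+1$ or $f_r^*$ deletes it. When a tile starting in row $i$ is removed by $f_i,\ldots,f_{a-1},f_a^*$, one records the letter $a$ in row $i$. Repeating this lists the crossings of $\Phi(D)$ in reverse reading order. Enlarging $N$ has no effect on the construction.

Put $\Psi=\Phi^{-1}$. For $R\ne\varnothing$ with last crossing $(i,j)$ in reading order, let $R^\flat$ be obtained by moving that crossing to $(i+1,j-1)$ if $j>1$, and by deleting it if $j=1$. A single move takes $\Psi(R)$ to $\Psi(R^\flat)$. Hence
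\begin{equation}\label{eq:local}
\Psi(R)\text{ and }\Psi(R^\flat)\text{ agree outside rows }i\text{ and }i+1.
\end{equation}
Iterating $\flat$ takes $R$ to $R_{\le p}$ through steps with $i>p$. Therefore
\begin{equation}\label{eq:top}
\tr_p\Psi(R)=\tr_p\Psi(R_{\le p}).
\end{equation}
The formula for $\clp^p$ makes sense for every pipe dream. By \eqref{eq:top}, $\clp^pR$ depends only on $R_{\le p}$, and it has the weight of $R_{\le p}$.

\subsection{The reduced case}

Let $\Gamma$ be the Gao--Huang bijection from RC graphs to reduced bumpless pipe dreams, which preserves weights and permutations \cite{GH}. Write $\clp_0^k$ for the clip map that defines the product of $\BRC$. We use the following facts from \cite[\S\S4.3--4.4]{Sam}.
\begin{enumerate}
\item[(S1)] $\clp_0^kR$ is obtained from $R_{\le k}$ by repeating the following step as long as the last descent $h$ of the current permutation $w$ exceeds $k$: perform the Little bump at the letter with right root $(h,s)$, where $s=\max\{j:w(j)<w(h)\}$. These bumps only lower letters, keep each letter in its row, and produce RC graphs.
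\item[(S2)] $\Gamma(R)$, $\Gamma(R_{\le k})$ and $\Gamma(\clp_0^kR)$ agree in their first $k$ rows.
\end{enumerate}
The right root of a letter is the pair of final positions of the two wires that cross there. A Little bump lowers the chosen letter by one. If the word is then not reduced, the two wires at that letter cross at exactly one other letter, and the bump continues there.

\begin{lemma}\label{lem:tworow}
Let $D,D'$ be reduced unmarked bumpless pipe dreams with the same permutation. If they agree outside rows $i$ and $i+1$, and neither has a blank tile in row $i+1$, then $D=D'$.
\end{lemma}

\begin{proof}
Otherwise, consider the two tiles of rows $i,i+1$ in the rightmost column where the diagrams differ. The north, south and east edges of this pair of tiles are the same in both diagrams. An unmarked tile is determined by its north, south and east edges. So the edge between the two tiles is occupied in one diagram, say $D$, and empty in the other.

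The lower tile of $D'$ is not blank, so its east edge is occupied. Hence the lower tile of $D$ is a crossing and that of $D'$ is an $r$-elbow. The pipe leaving this tile to the south comes through the upper tile in $D$, and through the lower east edge in $D'$. The diagrams agree to the north and east, so these two pipes enter in different rows. They agree below row $i+1$, so the two pipes leave in the same column. This contradicts $w(D)=w(D')$.
\end{proof}

\begin{proposition}\label{prop:GH}
If $R$ is reduced, then $\Psi(R)=\Gamma(R)$ and $\clp^pR=\clp_0^pR$.
\end{proposition}

\begin{proof}
We first show that $\Gamma$ satisfies \eqref{eq:local}. Let $(i,j)$ be the last crossing of $R$. By (S2), $\Gamma(R)$ and $\Gamma(R^\flat)$ agree above row $i$. Fix $k\ge i+1$, and let $u,u^\flat$ be the permutations of $\clp_0^kR$ and $\clp_0^kR^\flat$. If $j>1$, then $R$ and $R^\flat$ have the same word, so $u=u^\flat$ by (S1).

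Suppose $j=1$. Then the word of $R$ is the word of $R^\flat$ followed by the letter $i$. In (S1) we have $h\ge i+2$, so this last letter does not affect $h$, $s$, or the letter at which the bump begins. The last letter is never lowered, since it equals its row index. Hence every double crossing met during the bump of $R$ lies within the prefix, and the prefix is reduced when the bump ends. Thus the bump of $R$ restricts to the bump of $R^\flat$. Repeating this gives $u=u^\flat s_i$.

In both cases $\{u(1),\ldots,u(k)\}=\{u^\flat(1),\ldots,u^\flat(k)\}$. By (S2) and Lemma~\ref{lem:trunc}(a), these are the sets of columns in which pipes leave row $k$ of $\Gamma(R)$ and of $\Gamma(R^\flat)$. An unmarked row is determined by its north and south edges, so the two diagrams agree below row $i+1$.

Now induct on the sum of the column indices of the crossings of $R$, the empty case being clear. By induction $\Psi(R^\flat)=\Gamma(R^\flat)$, so $\Psi(R)$ and $\Gamma(R)$ agree outside rows $i,i+1$. Both are reduced, with permutation $w_R$ and no blank in row $i+1$. They are equal by Lemma~\ref{lem:tworow}. Finally, (S2) and Lemma~\ref{lem:trunc}(a) give $\tr_p\Gamma(R)=\Gamma(\clp_0^pR)$, and applying $\Phi$ proves the second assertion.
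\end{proof}

\subsection{Proof of the rule for the dual Grothendieck basis}

\begin{proof}[Proof of Theorem~\ref{thm:LR}]
For a permutation $t$ and $U\in\Pipe_p(u)$, let $M(t,U)$ be the number of pipe dreams $T=T_{\le p}$ with $w_T=t$ and $\clp^pT=U$. Equivalently, $M(t,U)$ counts the MBPDs $D$ with permutation $t$, no heavy tile below row $p$, and $\tr_pD=\Psi(U)$. Let $U'\in\Pipe_p(u)$. By Lemma~\ref{lem:trunc}, replacing the first $p$ rows by those of $\Psi(U')$ is a bijection onto the corresponding set for $U'$. So $M(t,U)=M(t,u)$ depends only on $t$ and $u$.

The elements of $\Pipe_{p+q}(w)$ with $\trm^pR=V$ correspond, by $T=R_{\le p}$, to the pipe dreams $T=T_{\le p}$ with $w_T*(1^p\times v)=w$. Here $*$ is the Demazure product. By \eqref{eq:top}, the count in the theorem is
\[
m_{u,v}^w=\sum_{t:\ t*(1^p\times v)=w}M(t,u),
\]
which is independent of $U$ and $V$. Group the monomials of $\G_w$ according to the pair $(\clp^pR,\trm^pR)$. This gives
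\[
\G_w=\sum_{u,v}m_{u,v}^w\,\G_u(x_1,\ldots,x_p)\,\G_v(x_{p+1},\ldots,x_{p+q}),
\]
so $m_{u,v}^w=d_{u,v}^w(p,q)$. This is also the statement that $\alpha(U\sqcup V)=\alpha(U)\sqcup\alpha(V)$.

By Proposition~\ref{prop:GH}, a reduced $R$ occurs in $U\sqcup V$ if and only if $U$ and $V$ are reduced and $R$ occurs in their product in $\BRC$. Thus $\mathbf f$ is multiplicative. Both maps are surjective because their images contain a basis.
\end{proof}

\section{The obstruction to associativity}\label{sec:nogo}

A \emph{factorization} $h=h_1|\cdots|h_n$ is a sequence of strictly decreasing words, possibly empty. Its weight is $(|h_1|,\ldots,|h_n|)$. We identify a pipe dream with the factorization formed by the letters in its rows.

Consider the product defined by maps $\cl^p$ as in Theorem~\ref{thm:nogo}. An element of $\Pipe_{p+q+r}$ occurs in exactly one product $(U\sqcup V)\sqcup W$ with factors of heights $p,q,r$, and in exactly one such product $U\sqcup(V\sqcup W)$. Comparing the factors, we see that associativity forces
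\begin{equation}\label{eq:assoc}
\cl^p\,\cl^{p+q}=\cl^p,\qquad \trm^p\,\cl^{p+q}=\cl^q\,\trm^p .
\end{equation}

\subsection{A small counterexample}

The following example is not needed in the proof of Theorem~\ref{thm:nogo}, but it shows directly that (C1) fails.

\begin{example}
Let $R=3|43|3\in\Pipe_4(12543)$. Write $\square,-,|,+$ for the blank, horizontal, vertical and crossing tiles, and $j^\bullet$ for a marked elbow. The moves of \cite{HSY} give
\[
\Psi(R)=\begin{matrix}
\square&r&-&-&-\\
\square&|&\square&r&-\\
r&j&r&j^\bullet&r\\
|&r&j&r&+\\
|&|&r&+&+
\end{matrix}
\qquad\qquad
\Psi(2|42|3)=\begin{matrix}
\square&r&-&-&-\\
\square&|&\square&r&-\\
r&j&r&j^\bullet&r\\
|&r&+&-&+\\
|&|&|&r&+
\end{matrix}
\]
The second diagram is $\tr_3$ of the first. So $\clp^3R=2|42|3$ and $\trm^1\clp^3R=31|2$. On the other hand, $\trm^1R=32|2$ has permutation $1423$, whose last descent is $2$. By Lemma~\ref{lem:trunc}(a), $\clp^2\trm^1R=32|2$. This violates \eqref{eq:assoc}.
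\end{example}

\subsection{The general obstruction}

A permutation is \emph{vexillary} if it avoids $2143$, and its \emph{shape} is its sorted Lehmer code. Let $g(\lambda,n)$ be the Grassmannian permutation of shape $\lambda$ with descent at $n$. If $t$ is vexillary of shape $\lambda$, where $\lambda$ has at most $n$ parts, and $k\ge n-1$, then
\begin{equation}\label{eq:vex}
\G_{1^k\times t}(x_1,\ldots,x_n,0,0,\ldots)=\G_{g(\lambda,n)}.
\end{equation}
Indeed, by the flagged tableau formula of Knutson, Miller and Yong \cite{KMY}, both sides are the generating function of the set-valued tableaux of shape $\lambda$ with entries at most $n$. We use \eqref{eq:vex} for the permutations
\[
4312,\ 41523,\ 35124\quad\text{of shape }(3,2),\qquad\qquad 4132,\ 4213\quad\text{of shape }(3,1).
\]

\begin{proof}[Proof of Theorem~\ref{thm:nogo}]
The first assertion follows from the second, by \eqref{eq:top} and Theorem~\ref{thm:LR}. For the second, suppose that $\alpha$ is multiplicative and that \eqref{eq:assoc} holds.

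Let $h$ be a factorization with $n\le k+1$ factors in the letters $1,\ldots,4$. Let $h^{[k]}\in\Pipe_{k+5}$ be obtained by adding $k$ to every letter. Apply the multiplicativity of $\alpha$ to $U\sqcup V$, where $U\in\Pipe_n(u)$ and $V$ has no crossings. It says that the number of $h$ with Demazure product $t$ and $\cl^n(h^{[k]})=U$ is the coefficient of $\G_u$ in $\G_{1^k\times t}(x_1,\ldots,x_n,0,\ldots)$. By \eqref{eq:vex}, we obtain:
\begin{enumerate}
\item[($\ast$)] If $t$ is vexillary of shape $\lambda$, then $h\mapsto\cl^n(h^{[k]})$ is a weight-preserving bijection from the $n$-factor factorizations of $t$ onto $\Pipe_n(g(\lambda,n))$.
\end{enumerate}

Call an element of $\Pipe_3$ \emph{full} if its permutation is $g((3,2),3)$. Call a factorization $h$ with three factors \emph{$k$-full} if $\cl^3(h^{[k]})$ is full. For $h$ with four factors, call $h_1|h_2|h_3$ its \emph{head} and $h_2|h_3|h_4$ its \emph{tail}, and put $U=\cl^4(h^{[k]})$. By \eqref{eq:assoc} and the hypothesis on $\cl^3$,
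\[
\text{the head is $k$-full}\iff\cl^3U\text{ is full},\qquad
\text{the tail is $(k-1)$-full}\iff\trm^1U\text{ is full}.
\]

The table below lists all factorizations of $4312$ of weights $(1,1,3,1)$ and $(1,3,1,1)$, with the Demazure products of their heads and tails. The long factor must be $321$, so only three letters from $\{1,2,3\}$ remain to be chosen.
\[
\begin{array}{ccc@{\qquad\qquad}ccc}
h&\text{head}&\text{tail}&h&\text{head}&\text{tail}\\ \hline
3|2|321|2&4132&4312&2|321|2|1&4312&4213\\
2|2|321|2&4132&4312&2|321|2|2&4312&4213\\
2|3|321|2&4132&4213&2|321|1|2&4132&4213\\
2|1|321|2&4312&4213&2|321|3|2&4132&4312\\
2|1|321|1&4312&4213&3|321|3|2&4132&4312
\end{array}
\]
By ($\ast$), a head or tail in this table is $k$-full, for any $k\ge2$, exactly when its product is $4312$. Applying ($\ast$) with $n=4$, we obtain two facts about the elements $U\in\Pipe_4(g((3,2),4))$.
\begin{enumerate}
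\item[(A)] If $U$ has weight $(1,1,3,1)$ or $(1,3,1,1)$, then $\cl^3U$ and $\trm^1U$ are not both full.
\item[(B)] Exactly five $U$ have weight $(1,1,3,1)$, and $\trm^1U$ is full for exactly two of them.
\end{enumerate}

Now take $t=41523$ and $k=4$. The factorizations
\[
3|2|431|3,\quad 3|2|431|1,\quad 3|2|421|3,\quad 3|3|421|3,\quad 3|4|421|3
\]
have product $t$, so by ($\ast$) they map onto the five elements in (B). The common head of the first two also has product $t$, so it is $4$-full. By (A), their tails are not $3$-full. By (B),
\begin{equation}\label{eq:two}
\text{two of the factorizations }\ 2|421|3,\quad 3|421|3,\quad 4|421|3\ \text{ are $3$-full.}
\end{equation}

Finally, take $t=35124$ and $k=3$. The factorizations $2|421|3|2$ and $4|421|3|2$ have product $t$. So does their common tail $421|3|2$, which is therefore $2$-full. By (A), neither $2|421|3$ nor $4|421|3$ is $3$-full. This contradicts \eqref{eq:two}.
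\end{proof}

\section{The dual Lascoux basis}\label{sec:lascoux}

\subsection{The $K$-Knuth monoid}

In this section letters lie in $\{1,\ldots,N\}$ for a large $N$, and we write $\infty$ for $N+1$. The \emph{$K$-Knuth monoid} $\K$ of Buch and Samuel \cite{BS} consists of words modulo the relations
\[
aa=a,\qquad aba=bab\quad(a<b),\qquad acb=cab,\quad bac=bca\quad(a<b<c).
\]
We call its elements \emph{classes}. These relations hold in the $0$-Hecke monoid, so the Demazure product is constant on classes.

Let $\lis_g(m,j]$ be the greatest length of a strictly increasing subsequence of the word $g$ with letters in the interval $(m,j]$, and let $\lis_g(j)=\lis_g(0,j]$. These numbers are constant on classes. Indeed, the two sides of a relation have the same increasing subsequences, except for $ac$. This can be replaced by $ab$ in $cab$ and by $bc$ in $bca$. Define
\[
z(g)=\{j:\lis_g(j)>\lis_g(j-1)\}.
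\]
The $r$th smallest element of $z(g)$ is the least last letter of an increasing subsequence of length $r$.

Let $S$ be a finite multiset with elements in $\{1,\ldots,N,\infty\}$, and let $S(j)$ be the number of its elements that are at most $j$. For a letter $a$, let $a\circ S$ be obtained by replacing one copy of the largest element $\le a$ by $a$. It is undefined if there is no such element. Extend this to words by $(fg)\circ S=f\circ(g\circ S)$. This is a multiset version of the operator used to compute keys in \cite{SY,Yu}. The min-plus calculation below is of a kind familiar from string comparison \cite{Tis}.

\begin{lemma}\label{lem:action}
\leavevmode
\begin{enumerate}
\item[(a)] The multiset $g\circ S$ is defined if and only if $\lis_g(j)\le S(j)$ for all $j$. In that case
\[
(g\circ S)(m)=\min_{j\ge m}\bigl(S(j)-\lis_g(m,j]\bigr).
\]
In particular, the action of $g$ depends only on its class.
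\item[(b)] If $S\subseteq S'$ and $g\circ S$ is defined, then $g\circ S'$ is defined and contains $g\circ S$.
\item[(c)] The set $z(ga)$ is obtained from $z(g)$ by replacing the least element $\ge a$ by $a$, or by adjoining $a$ if there is none. Moreover, $z(g)\subseteq z(fg)$ for all words $f,g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For a weakly increasing integer function $s$ on $\{0,\ldots,N+1\}$, put $(T_gs)(m)=\min_{j\ge m}(s(j)-\lis_g(m,j])$. Since
\[
\lis_{fg}(m,j]=\max_{m\le k\le j}\bigl(\lis_f(m,k]+\lis_g(k,j]\bigr),
\]
we have $T_{fg}=T_fT_g$. For a letter $a$, the value $(T_aS)(m)$ is $S(m)$ if $m\ge a$, and is $\min(S(m),S(a)-1)$ if $m<a$. This is $(a\circ S)(m)$ when $S(a)\ge1$. When $S(a)=0$, it is negative at $m=0$, and this negativity persists under further letters because $T_fs\le s$. So $g\circ S$ is defined exactly when $(T_gS)(0)\ge0$, and its counting function is then $T_gS$.

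(b) It suffices to treat one letter $a$. Let $e$ and $e'$ be the elements replaced in $S$ and $S'$. Either $e'=e$ or $e'\notin S$, and in both cases the inclusion is preserved.

(c) The first statement is Schensted's recursion, which is immediate from the description of $z(g)$ by least last letters. The recursion preserves inclusions, as in (b). Apply it with the letters of $g$ to $\varnothing\subseteq z(f)$.
\end{proof}

We also need an identity for two factors. Write $x=x_1$, $y=x_2$ and $\pi=\pi_1$.

\begin{lemma}\label{lem:pi}
Let $D$ be a class with $\lis_D(k-1)\le1$. Then
\[
\pi\sum_{\substack{h_1h_2\in D\\ \text{all letters of }h_2\text{ are}\ \ge k}}x^{|h_1|}y^{|h_2|}=\sum_{h_1h_2\in D}x^{|h_1|}y^{|h_2|},
\]
where the sums run over factorizations $h_1|h_2$.
\end{lemma}

\begin{proof}
Work in $\mathbb Z[\K][[x,y]]$, and write $u_a$ for the class of the letter $a$. Put $E_{j,i}(x)=(1+xu_j)(1+xu_{j-1})\cdots(1+xu_i)$, which is $1$ if $j<i$, and put $H_{j,i}=E_{j,i}(x)E_{j,i}(y)$.

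We first show that $H_{j,i}$ is symmetric in $x$ and $y$, by the argument of Fomin and Greene \cite{FG}. This is clear for $j\le i$. For $j>i$, let $\gamma=u_iu_j-u_ju_i$. We have $u_b\gamma=\gamma u_b=0$ for $i<b<j$. Exchanging the two middle factors of $H_{j,i}$ therefore gives
\[
H_{j,i}=H_{j,i+1}\,H_{j-1,i+1}^{-1}\,H_{j-1,i}+xy\,(1+xu_j)\,\gamma\,(1+yu_i).
\]
The first term is symmetric by induction. The second is symmetric because $u_j\gamma=u_ju_iu_j-u_ju_i=\gamma u_i$.

The right side of the lemma is the coefficient of $D$ in $H_{N,1}$. The sum on the left is the coefficient of $D$ in
\[
E_{N,1}(x)E_{N,k}(y)=H_{N,1}\,E_{k-1,1}(y)^{-1}=H_{N,1}\,(1-\bar yu_1)\cdots(1-\bar yu_{k-1}),\qquad \bar y=\frac y{1+y}.
\]
A term containing two or more of the factors $\bar yu_a$ has an increasing subsequence of two letters less than $k$, so it does not contribute to $D$. The operator $\pi$ commutes with multiplication by symmetric series. The lemma now follows from $\pi(1)=1$ and $\pi(\bar y)=\partial_1(xy)=0$.
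\end{proof}

\subsection{Arbitrary flags}

\begin{definition}
A \emph{flag} is any sequence $\phi=(\phi_1,\ldots,\phi_n)$ with entries in $\{1,\ldots,N,\infty\}$. Let $S_i$ be the multiset $\{\phi_i,\ldots,\phi_n\}$. A factorization $h_1|\cdots|h_n$ is \emph{$\phi$-bounded} if $(h_i\cdots h_n)\circ S_i$ is defined for every $i$. For a class $C$, put
\[
F_\phi(C)=\sum_h x_1^{|h_1|}\cdots x_n^{|h_n|},
\]
summed over the $\phi$-bounded factorizations with $h_1\cdots h_n\in C$.
\end{definition}

\begin{lemma}\label{lem:monotone}
If $\phi$ is weakly increasing, then $h$ is $\phi$-bounded if and only if, for every $i$, all letters of $h_i$ are at least $\phi_i$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:action}(a). Boundedness forces the letters of $h_i$ to be at least $\min S_i=\phi_i$. Conversely, suppose the letters satisfy these bounds. An increasing subsequence of $h_i\cdots h_n$ with letters at most $j$ takes its letters from distinct factors $h_k$, each with $k\ge i$ and $\phi_k\le j$. So its length is at most $S_i(j)$.
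\end{proof}

\begin{proposition}\label{prop:swap}
If $\phi_i\le\phi_{i+1}$, then $\pi_iF_\phi(C)=F_{s_i\phi}(C)$.
\end{proposition}

\begin{proof}
Fix the factors other than $h_i,h_{i+1}$, and fix the class $D$ of $h_ih_{i+1}$. These data determine the class of $h_1\cdots h_n$. They also determine whether the boundedness conditions with index other than $i+1$ hold, and those conditions are the same for $\phi$ and $s_i\phi$. Assume that they hold. Put $g=h_{i+2}\cdots h_n$ and
\[
B=g\circ S_i,\qquad B'=g\circ(S_{i+2}\cup\{\phi_{i+1}\}),\qquad B''=g\circ(S_{i+2}\cup\{\phi_i\}),
\]
where $S_{n+1}=\varnothing$ and unions are unions of multisets. By Lemma~\ref{lem:action}(b), these are defined, and each of $B',B''$ is $B$ with one element removed. The remaining boundedness condition says that the letters of $h_{i+1}$ are at least $k=\min B'$ for the flag $\phi$, and at least $\min B''$ for the flag $s_i\phi$.

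We claim that $\min B''=\min B$. Suppose $B''(m)=0$. For all $j\ge m$ we have $S_{i+2}(j)-\lis_g(m,j]\ge0$. By Lemma~\ref{lem:action}(a), there is therefore a $j\ge m$ for which this difference is $0$ and $\phi_i>j$. Then also $\phi_{i+1}>j$, so $B(m)=0$. Since $B''\subseteq B$, this proves the claim.

Since $D\circ B$ is defined, all letters of $D$ are at least $\min B$. So the remaining condition is automatic for $s_i\phi$. For the same reason, $\lis_D(k-1)\le B(k-1)\le1$. Apply Lemma~\ref{lem:pi} and sum over the fixed data.
\end{proof}

An \emph{increasing tableau} is a filling of a Young diagram, possibly empty, that increases strictly along rows and down columns. Let $\word(P)$ list the columns of $P$ from right to left, each from top to bottom. By Lemma~\ref{lem:action}(c) and induction on the number of columns, $z(\word(P))$ is the first column of $P$.

\begin{definition}\label{def:kappa}
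Let $P$ be an increasing tableau and $\phi$ a flag of length $n$. Start with positions $1,\ldots,n$, and give position $i$ the threshold $\phi_i$. Process the columns of $P$ from left to right as follows.
\begin{enumerate}
\item Take the entries of the column in increasing order. Place each entry $e$ in the last position whose threshold is at most $e$ and which has received no entry of this column.
\item Discard the positions that received no entry of this column. A position that received $e$ gets the new threshold $e+1$.
\end{enumerate}
If some entry cannot be placed, then $\kappa(P,\phi)$ is undefined. Otherwise $\kappa(P,\phi)$ is the weak composition of length $n$ whose $i$th part is the number of entries placed in position $i$.
\end{definition}

A first column $z_1<\cdots<z_m$ can be placed if and only if $S_1(z_r)\ge r$ for all $r$. The later columns can then be placed as well, since the rows of $P$ increase strictly. Thus $\kappa(P,\phi)$ is defined if and only if $\word(P)\circ S_1$ is defined.

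For weakly increasing flags, the next theorem is a form of the Shimozono--Yu expansion \cite{SY}, with $\kappa$ in the role of the left key. The proof removes one column at a time, in the manner of Magyar's orthodontia \cite{Mag}.

\begin{theorem}\label{thm:flagged}
For every flag $\phi$ and every class $C$,
\[
F_\phi(C)=\sum_P\Las_{\kappa(P,\phi)},
\]
where $P$ runs over the increasing tableaux with $\word(P)\in C$ for which $\kappa(P,\phi)$ is defined.
\end{theorem}

\begin{proof}
We use descending induction on $\min\phi$, for flags of all lengths at once. If $C$ is the class of the empty word, both sides equal $1$. Otherwise let $z(C)=\{z_1<\cdots<z_m\}$. This is the first column of every $P$ with $\word(P)\in C$. If it cannot be placed, then $C\circ S_1$ is undefined and both sides vanish. This covers the case $\min\phi=\infty$.

Suppose that the column can be placed. Let $\psi_i$ be the entry placed in position $i$, or $\infty$ if there is none. Let $\chi$ be obtained from $\psi$ by deleting the entries $\infty$.

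\emph{Step 1: $F_\phi(C)=F_\psi(C)$.} Since $\psi_i\ge\phi_i$ for all $i$, a $\psi$-bounded factorization is $\phi$-bounded. Conversely, let $h$ be $\phi$-bounded with class $C$. Fix $i$ and put $g=h_i\cdots h_n$. Let $t_r$ be the number of $z_1,\ldots,z_r$ placed in positions $\ge i$. By the placement rule,
\[
t_0=0,\qquad t_r=\min\bigl(t_{r-1}+1,\ S_i(z_r)\bigr).
\]
By Lemma~\ref{lem:action}(c), the function $\lis_g(j)$ increases only at the points $z_r$, and by at most one at each. Also $\lis_g(z_r)\le S_i(z_r)$. By induction on $r$, we get $\lis_g(z_r)\le t_r$. Hence $\lis_g(j)\le\#\{k\ge i:\psi_k\le j\}$ for all $j$, and $h$ is $\psi$-bounded.

\emph{Step 2: the sorted flag.} Let $\psi^0=(z_1,\ldots,z_m,\infty,\ldots,\infty)$, and let $h$ be $\psi^0$-bounded with class $C$. By Lemma~\ref{lem:monotone}, the factors after $h_m$ are empty, and letters $\le z_r$ occur only in $h_1,\ldots,h_r$. Since $\lis_C(z_r)=r$, the factor $h_r$ contains such a letter. So $h_r=h_r'z_r$, where the letters of $h_r'$ exceed $z_r$.

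If $a<b$ and $d$ is a decreasing word with letters greater than $b$, then repeated use of the relation $acb=cab$ gives $adb=dab$ in $\K$. Hence
\[
h_1'z_1\,h_2'z_2\cdots h_m'z_m=h_1'\cdots h_m'\,z_1\cdots z_m\quad\text{in }\K.
\]
This holds for every factorization $h'$ bounded by the flag $z+1=(z_1+1,\ldots,z_m+1)$. Therefore
\begin{equation}\label{eq:peel}
F_{\psi^0}(C)=x_1\cdots x_m\sum_{C':\ C'z_1\cdots z_m=C}F_{z+1}(C').
\end{equation}

\emph{Step 3: unsorting.} We pass from $\psi^0$ to $\psi$ by exchanging adjacent increasing pairs. First we rearrange $z$ into $\chi$, and then we move the entries $\infty$ to the left. Apply the corresponding operators $\pi_i$ to \eqref{eq:peel}. By Proposition~\ref{prop:swap}, the left side becomes $F_\psi(C)$.

The operators of the first group commute with $x_1\cdots x_m$, and they change $F_{z+1}(C')$ into $F_{\chi+1}(C')$. Since $\min(\chi+1)>\min\phi$, the induction hypothesis turns the right side into
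\[
x_1\cdots x_m\sum_{P'}\Las_{\kappa(P',\chi+1)}=\sum_{P'}\Las_{\kappa(P',\chi+1)+(1,\ldots,1)}.
\]
Here $P'$ runs over the increasing tableaux such that $\word(P')z_1\cdots z_m\in C$ and $\kappa(P',\chi+1)$ is defined. The last condition says exactly that attaching the column $z$ to the left of $P'$ gives an increasing tableau $P$.

Pad these compositions with zeros to length $n$. Each operator of the second group exchanges a positive part with a zero on its right. Together they move the zeros to the positions where $\psi_i=\infty$. The resulting composition is $\kappa(P,\phi)$, by Definition~\ref{def:kappa}.
\end{proof}

\subsection{Proof of the rule for the dual Lascoux basis}

\begin{definition}\label{def:residual}
Let $\phi$ be a flag of length $p+q$, and let $D$ be a class such that $D\circ S_{p+1}$ is defined. Define the flag $\phi^D$ of length $p$ by requiring, for $1\le i\le p$, that
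\[
\{\phi^D_i,\ldots,\phi^D_p\}\ \text{ consist of the $p+1-i$ smallest elements of }\ D\circ S_i.
\]
For an increasing tableau $Q$, write $\phi^Q=\phi^D$, where $D$ is the class of $\word(Q)$.
\end{definition}

This is well defined. By Lemma~\ref{lem:action}(b), $D\circ S_i$ is obtained from $D\circ S_{i+1}$ by adding one element. So the $p+1-i$ smallest elements of the former include the $p-i$ smallest elements of the latter.

\begin{lemma}\label{lem:cut}
Let $h$ have $p+q$ factors, and let $D$ be the class of $h_{p+1}\cdots h_{p+q}$. Then $h$ is $\phi$-bounded if and only if $h_{p+1}|\cdots|h_{p+q}$ is $(\phi_{p+1},\ldots,\phi_{p+q})$-bounded and $h_1|\cdots|h_p$ is $\phi^D$-bounded.
\end{lemma}

\begin{proof}
The conditions with index $i>p$ are the boundedness conditions for the last $q$ factors. Assume that they hold. For $i\le p$, the condition is that $\lis_{h_i\cdots h_p}(j)\le(D\circ S_i)(j)$ for all $j$. The left side is at most $p+1-i$, so we may replace the right side by
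\[
\min\bigl(p+1-i,\ (D\circ S_i)(j)\bigr)=\#\{k:\ i\le k\le p,\ \phi^D_k\le j\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lascoux}]
Put $n=p+q$, and choose $N\ge n$ such that $w_\lambda$ fixes every integer greater than $N$. Let $F_\phi$ be the sum of $F_\phi(C)$ over the classes $C$ with Demazure product $w_\lambda$. By Lemma~\ref{lem:monotone}, the factorizations bounded by $(1,\ldots,n)$ are the pipe dreams in the first $n$ rows. Since $w_\lambda$ is dominant,
\[
F_{(1,\ldots,n)}=\G_{w_\lambda}=x^\lambda=\Las_\lambda.
\]
We can reach $\phi$ from $(1,\ldots,n)$ by exchanging adjacent increasing pairs. Each such step exchanges a weakly decreasing pair of parts of the composition $(\lambda_{\phi_1},\ldots,\lambda_{\phi_n})$. So Proposition~\ref{prop:swap} gives $F_\phi=\Las_c$. By Lemma~\ref{lem:cut},
\[
\Las_c=\sum_{C,D}F_{\phi^D}(C)(x_1,\ldots,x_p)\cdot F_{(\phi_{p+1},\ldots,\phi_n)}(D)(x_{p+1},\ldots,x_n),
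\]
summed over the classes $C,D$ such that $D\circ S_{p+1}$ is defined and $CD$ has Demazure product $w_\lambda$. Expand both factors by Theorem~\ref{thm:flagged} and compare with \eqref{eq:branch}.
\end{proof}

\begin{example}
Let $c=(1,0,2)$, $p=2$ and $q=1$. Then $w_\lambda=321$ and $\phi=(2,3,1)$. We write tableaux row by row, separating the rows by slashes. The pairs counted by Theorem~\ref{thm:lascoux} are as follows.
\[
\begin{array}{c|c|c|l|l}
Q&b&\phi^Q&P&a\\ \hline
\varnothing&0&(2,1)&12/2&(1,2)\\
1&1&(2,1)&1/2,\ \ 12/2&(1,1),\ (1,2)\\
2&1&(1,2)&12,\ \ 12/2&(2,0),\ (2,1)\\
12&2&(1,2)&1,\ \ 1/2,\ \ 12,\ \ 12/2&(1,0),\ (1,1),\ (2,0),\ (2,1)
\end{array}
\]
Hence
\[
\Las_{102}=\Las_{12}+(\Las_{11}+\Las_{12}+\Las_{20}+\Las_{21})\,x_3+(\Las_{10}+\Las_{11}+\Las_{20}+\Las_{21})\,x_3^2 .
\]
\end{example}

\begin{thebibliography}{99}

\bibitem{Bri} \textsc{Brion, M.} Positivity in the Grothendieck group of complex flag varieties. \emph{J. Algebra 258} (2002), 137--159.

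\bibitem{Buc} \textsc{Buch, A.~S.} A Littlewood--Richardson rule for the $K$-theory of Grassmannians. \emph{Acta Math. 189} (2002), 37--78.

\bibitem{BS} \textsc{Buch, A.~S., and Samuel, M.~J.} $K$-theory of minuscule varieties. \emph{J. Reine Angew. Math. 719} (2016), 133--171.

\bibitem{FG} \textsc{Fomin, S., and Greene, C.} Noncommutative Schur functions and their applications. \emph{Discrete Math. 193} (1998), 179--200.

\bibitem{FK} \textsc{Fomin, S., and Kirillov, A.~N.} Grothendieck polynomials and the Yang--Baxter equation. In \emph{Formal Power Series and Algebraic Combinatorics}, DIMACS, 1994, pp.~183--189.

\bibitem{GH} \textsc{Gao, Y., and Huang, D.} The canonical bijection between pipe dreams and bumpless pipe dreams. \emph{Int. Math. Res. Not. 2023}, 21 (2023), 18629--18663.

\bibitem{HSY} \textsc{Huang, D., Shimozono, M., and Yu, T.} Marked bumpless pipedreams and compatible pairs. arXiv:2407.18160 (2024).

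\bibitem{KMY} \textsc{Knutson, A., Miller, E., and Yong, A.} Gr\"obner geometry of vertex decompositions and of flagged tableaux. \emph{J. Reine Angew. Math. 630} (2009), 1--31.

\bibitem{LRS} \textsc{Lenart, C., Robinson, S., and Sottile, F.} Grothendieck polynomials via permutation patterns and chains in the Bruhat order. \emph{Amer. J. Math. 128} (2006), 805--848.

\bibitem{Lit} \textsc{Little, D.~P.} Combinatorial aspects of the Lascoux--Sch\"utzenberger tree. \emph{Adv. Math. 174} (2003), 236--253.

\bibitem{Mag} \textsc{Magyar, P.} Schubert polynomials and Bott--Samelson varieties. \emph{Comment. Math. Helv. 73} (1998), 603--636.

\bibitem{MPPS} \textsc{Morse, J., Pan, J., Poh, W., and Schilling, A.} A crystal on decreasing factorizations in the $0$-Hecke monoid. arXiv:1911.08732 (2019).

\bibitem{Sam} \textsc{Samuel, M.~J.} The Schubert bialgebra. arXiv:2610.22582 (2026).

\bibitem{SY} \textsc{Shimozono, M., and Yu, T.} Grothendieck-to-Lascoux expansions. arXiv:2106.13922 (2021).

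\bibitem{Tis} \textsc{Tiskin, A.} Semi-local string comparison: algorithmic techniques and applications. \emph{Math. Comput. Sci. 1} (2008), 571--603.

\bibitem{Wei} \textsc{Weigandt, A.} Bumpless pipe dreams and alternating sign matrices. \emph{J. Combin. Theory Ser. A 182} (2021), 105470.

\bibitem{Yu} \textsc{Yu, T.} Set-valued tableaux rule for Lascoux polynomials. arXiv:2110.00164 (2021).

\end{thebibliography}

\end{document}
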